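\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\co}{\operatorname{co}}

\title[Propagation of singularities for nonquadratic Hamiltonians]
{Global Propagation of Singularities for Hamilton--Jacobi Equations
with Nonquadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular set of semiconcave solutions of
\[
u_t+H(t,x,u,\nabla u)=0,\qquad (t,x)\in(0,+\infty)\times\Omega\subset\R^{n+1},
\]
where $H$ is of class $C^2$ and $H_{pp}>0$. When $H$ is quadratic in the
momentum, singularities are known to propagate globally along energy
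minimizing, or strict, characteristics. We prove that this holds for every such
$H$, with quantitative estimates for the energy. Along an arbitrary generalized
characteristic, we show that singularities persist for almost every time.
Exceptional times do occur for every smooth nonquadratic $H=H(p)$ in dimension
$n\ge2$. We also give an example of two distinct strict characteristics with the
same initial point.
\end{abstract}

\maketitle

\section{Introduction}

Value functions in the calculus of variations and in optimal control solve
Hamilton--Jacobi equations of the form
\begin{equation}\label{HJ}
u_t+H(t,x,u,\nabla u)=0\qquad\text{in }Q=(0,+\infty)\times\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open. We assume only that
\begin{itemize}
\item $H=H(t,x,z,p)$ belongs to $C^2(Q\times\R\times\R^n)$;
\item $H_{pp}$ is positive definite at every point.
\end{itemize}
Since characteristics meet, solutions are in general no better than locally
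semiconcave \cite{CS}. We are concerned with the set $\Sigma(u)$ where $u$ is not
differentiable, and with the following question: can a characteristic which has
entered $\Sigma(u)$ ever leave it?

There are two standard ways to continue a characteristic inside $\Sigma(u)$.
\emph{Generalized characteristics}, introduced in \cite{AC02} after the
one-dimensional theory of \cite{D}, solve
$\dot\gamma\in\co H_p(t,\gamma,u,\nabla^+u)$. \emph{Strict characteristics}, also
called broken or strict singular characteristics, solve the same inclusion
without the convex hull, see \cite{S,SA,KS,CCHW}. The two notions agree if $n=1$
or if $H$ is quadratic in $p$. For a short time, singularities propagate along
suitable arcs of either kind \cite{AC02,Y,CY,CCHW}.

Global results were first found for $n=1$ \cite{D}, for concave solutions
\cite{AC00}, and for the distance function \cite{ACNS}. Cannarsa, Mazzola and
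Sinestrari \cite{CMS} then treated $H=\frac12Ap\cdot p$, showing that the
characteristic issuing from a singular point stays singular as long as it stays
in $\Omega$. Further Hamiltonians which are quadratic in $p$ were treated in
\cite{A16,mag}.

For general Tonelli Hamiltonians, two kinds of global results are available.
First, particular singular arcs can be built from the positive Lax--Oleinik
operator \cite{CC,CCF,CCS}. These arcs lack the semigroup property \cite{CH} and,
for time dependent equations, may fail to be Lipschitz continuous \cite{CCS}.
Second, certain sets larger than $\Sigma(u)$ are invariant under generalized
characteristics: the closure of $\Sigma(u)$ \cite{A14} and the cut locus
\cite{CCHW,cut}.

The work closest to ours is that of Cannarsa, Cheng, Hong and Wang \cite{CCHW} on
weak KAM solutions. They prove that, along a strict characteristic issuing from a
cut point, the singular times have positive measure in every interval, and that
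for some such characteristic they contain a dense open set. They leave open
whether $\Sigma(u)$ itself is invariant when $H$ is not quadratic. A paper on
strict characteristics of contact Hamiltonians and their global propagation is
announced in \cite{CCS}; we do not know its precise statements.

In this paper we answer the question for both notions of characteristic. Our main
result, Theorem~\ref{th:persistence}, states that, if the initial point is
singular, then
\begin{itemize}
\item \emph{every strict characteristic is singular at every later time};
\item \emph{every generalized characteristic is singular at almost every later
time}.
\end{itemize}
The first assertion contains the main theorem of \cite{CMS} and solves the problem
left open in \cite{CCHW}. In the second, the word ``almost'' cannot be dropped.
Indeed, by Theorem~\ref{th:rigid}, for \emph{each} nonquadratic $H=H(p)$ of class
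$C^4$ in dimension $n\ge2$, some solution has a generalized characteristic that
leaves the singular set.

As in \cite{ACNS,CMS}, we measure the strength of a singularity by the minimal
energy, and set
\[
e(s)=-\min\{\tau+H(s,\gamma(s),u(s,\gamma(s)),p):(\tau,p)\in D^+u(s,\gamma(s))\}.
\]
The estimate of $e$ in \cite{CMS} compares $\gamma$ with its own time translates,
and this uses the linearity of $H_p$. Our proof has two different ingredients. In
Lemma~\ref{lm:mean}, we compare $u$ with several classical solutions at once and
obtain, along strict characteristics, the mean value inequalities
\[
e(t)\le\frac{1+\omega(h)}h\int_t^{t+h}e(s)\,ds,\qquad
e(t)\le\frac1h\int_t^{t+h}e(s)\,ds+Ch,
\]
where $\omega(h)\to0$ as $h\to0$. In Theorem~\ref{th:energy}, we combine them. If
$e$ vanished at a time $s$, its mean over $[s-r,s]$ would be $O(r)$ by the second
inequality, whereas the first one forces this mean to decay more slowly than any
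power of $r$.

No uniqueness of characteristics is used. In fact, the uniqueness of strict
characteristics, a question which goes back to \cite{KS} and is listed as open in
\cite{CH}, fails for \eqref{HJ}. Theorem~\ref{th:nonunique} gives a counterexample
with $n=4$; we do not decide the cases $n=2,3$.

\section{Preliminaries}

By a \emph{solution} of \eqref{HJ} we mean a function $u:Q\to\R$ which is locally
semiconcave with linear modulus and satisfies the equation almost everywhere. This
class includes the viscosity solutions studied in \cite{CMS} and, in local
coordinates, those studied in \cite{CCHW,cut}. We write $X=(t,x)$ and
$Du=(u_t,\nabla u)$. We denote by $D^+u(X)$ the superdifferential of $u$, by
$\nabla^+u(X)$ its projection onto the last $n$ coordinates, and by $D^*u(X)$ the
set of reachable gradients, that is, of limits of $Du(X_k)$ with
$\Sigma(u)\not\ni X_k\to X$.

The following facts are proved in \cite[Chapters 2 and 3]{CS}. The function $u$ is
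locally Lipschitz. The map $D^+u$ is locally bounded and has closed graph. We have
$D^+u(X)=\co D^*u(X)$, and this set is a singleton if and only if
$X\notin\Sigma(u)$. Finally,
\begin{equation}\label{sc}
u(Y)\le u(X)+P\cdot(Y-X)+C|Y-X|^2\qquad\forall P\in D^+u(X),
\end{equation}
with a uniform constant as long as the segment $[X,Y]$ lies in a fixed compact
subset of $Q$.

Set
\begin{gather*}
\HH(X,p)=H(X,u(X),p),\qquad F(X,\tau,p)=\tau+\HH(X,p),\\
B(X;q,p)=\HH(X,q)-\HH(X,p)-\HH_p(X,p)\cdot(q-p).
\end{gather*}
Since $D^+u$ has closed graph, \eqref{HJ} holds at every point of
differentiability. Thus $F(X,\cdot)=0$ on $D^*u(X)$ and, by convexity,
$F(X,\cdot)\le0$ on $D^+u(X)$. The function
\[
E(X)=-\min_{D^+u(X)}F(X,\cdot)
\]
is therefore nonnegative. It is also locally bounded and upper semicontinuous. By
strict convexity in $p$, the minimum is attained at a unique point
$(\tau^\#(X),p^\#(X))$.

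For $(\tau,p)\in D^*u(X)$ we have
\[
E(X)=\big[\tau-\tau^\#+\HH_p(X,p^\#)\cdot(p-p^\#)\big]+B(X;p,p^\#),
\]
and the bracket is nonnegative by minimality. As $B(X;\cdot,p^\#)$ is convex, we
get
\begin{equation}\label{diam}
B(X;p,p^\#(X))\le E(X)\qquad\forall p\in\nabla^+u(X).
\end{equation}
If $E(X)=0$, then $\nabla^+u(X)$ is a singleton, and so is $D^*u(X)$ by the
equation. Hence
\begin{equation}\label{sigma}
\Sigma(u)=\{X\in Q:E(X)>0\}.
\end{equation}

Given a locally Lipschitz arc $\gamma$ in $\Omega$, we always write
\[
\xi(s)=(s,\gamma(s)),\qquad e(s)=E(\xi(s)).
\]
Applying the definition of $D^+u$ to increments of both signs, we find that, for
a.e.\ $s$,
\begin{equation}\label{chain}
\frac d{ds}u(\xi(s))=\tau+p\cdot\dot\gamma(s)\qquad
\forall(\tau,p)\in D^+u(\xi(s)).
\end{equation}
In particular,
\begin{equation}\label{chain2}
\frac d{ds}u(\xi)=-e+p^\#(\xi)\cdot\dot\gamma-\HH(\xi,p^\#(\xi))\qquad\text{a.e.}
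\end{equation}

We call $\gamma$ a \emph{generalized characteristic} if
$\dot\gamma\in\co\HH_p(\xi,\nabla^+u(\xi))$ a.e., and a \emph{strict
characteristic} if $\dot\gamma\in\HH_p(\xi,\nabla^+u(\xi))$ a.e. Suppose that
\eqref{chain} holds at $s$, and that $\dot\gamma(s)=\HH_p(\xi(s),q)$ with
$(\sigma,q)\in D^+u(\xi(s))$. Then, for all $(\tau,p)\in D^+u(\xi(s))$,
\[
F(\xi(s),\tau,p)-F(\xi(s),\sigma,q)\ge\tau-\sigma+(p-q)\cdot\dot\gamma(s)=0.
\]
So $\gamma$ is a strict characteristic if and only if
\begin{equation}\label{strict}
\dot\gamma=\HH_p(\xi,p^\#(\xi))\qquad\text{a.e.},
\end{equation}
which is the definition adopted in \cite{CCHW}.

\section{A mean value estimate}

Fix a solution $u$ and a compact set $K\subset Q$. In this section, $c$ and $C$
are positive constants which may change from line to line. All constants depend
only on $H$, on $K$, and on bounds for $|u|$ and for the Lipschitz and
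semiconcavity constants of $u$ on a fixed neighborhood of $K$. We begin by placing
classical solutions above $u$.

\begin{lemma}\label{lm:barrier}
There are $\delta,r,M>0$ with the following property. For every $X=(t,x)\in K$ and
$p\in\nabla^+u(X)$, equation \eqref{HJ} has a $C^2$ solution $w$ on
$[t,t+\delta]\times\{|y-x|\le r\}$ such that
\[
w(X)=u(X),\qquad\nabla w(X)=p,\qquad w\ge u,\qquad
|w|+|\nabla w|+|\nabla^2w|\le M.
\]
\end{lemma}

\begin{proof}
Choose $r\le1/3$ so that the cylinders $[t,t+r]\times\{|y-x|\le3r\}$, with
$(t,x)\in K$, lie in a compact set $K'\subset Q$. By \eqref{sc}, for a suitable
$C$ the function
\[
w_0(y)=u(X)+p\cdot(y-x)+C\big(\sqrt{1+|y-x|^2}-1\big)
\]
satisfies $w_0(y)\ge u(t,y)$ for $|y-x|\le3r$. There is a constant $N$,
independent of $X$ and $p$, which bounds $|w_0|$ on this ball and
$|\nabla w_0|+|\nabla^2w_0|$ on $\R^n$.

Let $\tilde H\in C^2_c(\R^{2n+2})$ agree with $H$ on
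$K'\times\{|z|\le N+1,\ |p|\le N+1\}$. The characteristic system
\[
\dot y=\tilde H_p,\qquad\dot z=q\cdot\tilde H_p-\tilde H,\qquad
\dot q=-\tilde H_x-\tilde H_z\,q
\]
has a compactly supported $C^1$ right-hand side. Its flow from time $t$ to time
$s\in[t,t+\delta]$ is therefore within $C\delta$ of the identity in the $C^1$
norm. Start it from $(y_0,w_0(y_0),\nabla w_0(y_0))$. If $\delta\le r$ is small,
independently of $X$ and $p$, the differential of $y_0\mapsto y(s)$ is within
$1/2$ of the identity, so this map is a diffeomorphism of $\R^n$. The method of
characteristics gives a $C^2$ solution $w$ of the equation with Hamiltonian
$\tilde H$ on $[t,t+\delta]\times\R^n$, with $w(t,\cdot)=w_0$ and $\nabla^2w$
uniformly bounded. For small $\delta$ we also have $|w-w_0|\le1$ and
$|\nabla w|\le N+1$. Thus $w$ solves \eqref{HJ} on
$Z=[t,t+\delta]\times\{|y-x|\le3r\}$.

The inequality $u\le w$ follows from the usual cone of dependence argument. Let
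$l$ be a Lipschitz constant of $H$ with respect to $(z,p)$, valid over $K'$ for
all the values of $(u,\nabla^+u)$ and $(w,\nabla w)$. Reduce $\delta$ so that
$l\delta\le r$. Take a smooth nondecreasing function $\psi$ which vanishes on
$(-\infty,2r]$ and satisfies $\psi(3r)>\max_Z|u-w|$. Suppose that, for some
$\varepsilon>0$, the function
\[
\exp(-(l+1)(s-t))\,(u-w)(s,y)-\psi\big(|y-x|+l(s-t)\big)
-\frac\varepsilon{t+\delta-s}
\]
has a positive supremum on $Z$. This supremum is attained at an interior point.
There $u>w$, and $D^+u$ contains a vector $(\tau,q)$ with
\[
\tau\ge w_t+(l+1)(u-w)+l\,|q-\nabla w|.
\]
Hence $\tau+H(s,y,u,q)\ge u-w>0$, which is impossible. Letting $\varepsilon\to0$,
we obtain $u\le w$ for $|y-x|\le r$.
\end{proof}

The energy $e(t)$ is the gap in Jensen's inequality for $H$, evaluated on finitely
many reachable gradients. In the next lemma we carry these gradients forward by
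means of the above solutions, and show that the gap changes little in relative
terms.

\begin{lemma}\label{lm:mean}
There are $\delta\in(0,1]$, $C>0$, and a bounded nondecreasing function
$\omega\ge0$ with $\omega(0^+)=0$, for which the following holds. Let
$0<h\le\delta$, let $\gamma:[t,t+h]\to\Omega$ be a generalized characteristic with
graph in $K$, and set $\mu=\frac1h\int_t^{t+h}e(s)\,ds$. Then
\begin{equation}\label{mean1}
e(t)\le C\mu.
\end{equation}
If $\gamma$ is a strict characteristic, then also
\begin{align}
e(t)&\le\mu+Ch,\label{mean2}\\
e(t)&\le(1+\omega(h))\,\mu.\label{mean3}
\end{align}
If $H_{pp}$ is locally Lipschitz, one can take $\omega(h)=Ch$.
\end{lemma}

\begin{proof}
Write $(\tau^\#,p^\#)(\xi(t))=\sum_{i=0}^{n+1}\lambda_i(\tau_i,p_i)$ as a convex
combination of elements of $D^*u(\xi(t))$. Let $w_i$ be the solution given by
Lemma~\ref{lm:barrier} for $\xi(t)$ and $p_i$. Since $|\dot\gamma|\le C$, the graph
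of $\gamma$ lies in the domain of $w_i$ if $\delta$ is small. On $[t,t+h]$ define
\begin{gather*}
d_i=(w_i-u)(\xi),\qquad q_i=\nabla w_i(\xi),\qquad
b_i=|\dot\gamma-\HH_p(\xi,q_i)|,\\
\bar q=\sum_i\lambda_iq_i,\qquad a_i=q_i-\bar q,\qquad
J=\sum_i\lambda_i\HH(\xi,q_i)-\HH(\xi,\bar q).
\end{gather*}
Then $d_i\ge0$ and $d_i(t)=0$. Since $\tau_i=-\HH(\xi(t),p_i)$, we have
$J(t)=e(t)$. By Taylor's formula,
\begin{equation}\label{J}
J=\sum_i\lambda_i\,M_ia_i\cdot a_i,\qquad
M_i=\int_0^1(1-\theta)\,\HH_{pp}(\xi,\bar q+\theta a_i)\,d\theta,
\end{equation}
and $cI\le M_i\le CI$.

We first estimate $d_i$ and $b_i$. Write $p=p^\#(\xi(s))$. The equation for $w_i$
and \eqref{chain2} give, for a.e.\ $s$,
\begin{equation}\label{di}
\begin{split}
\dot d_i&=-H(\xi,w_i,q_i)+e+\HH(\xi,p)+(q_i-p)\cdot\dot\gamma\\
&\le Cd_i+e-B(\xi;q_i,p)+(q_i-p)\cdot\big(\dot\gamma-\HH_p(\xi,p)\big).
\end{split}
\end{equation}
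By \eqref{diam}, every element of $\nabla^+u(\xi)$ is within $C\sqrt e$ of $p$.
Hence $|\dot\gamma-\HH_p(\xi,p)|\le C\sqrt e$ and
$b_i^2\le C(e+|q_i-p|^2)$. Since $B(\xi;q_i,p)\ge c|q_i-p|^2$, Young's inequality
turns \eqref{di} into $\dot d_i\le Cd_i+Ce-cb_i^2$. Gronwall's lemma and
$d_i\ge0$ yield
\begin{equation}\label{db}
\max_{[t,t+h]}d_i+\int_t^{t+h}b_i^2\,ds\le Ch\mu.
\end{equation}

Next, differentiating the equation for $w_i$ in space, we obtain
\begin{equation}\label{qi}
\dot q_i=-H_x(\xi,w_i,q_i)-H_z(\xi,w_i,q_i)\,q_i
+\nabla^2w_i\,\big(\dot\gamma-H_p(\xi,w_i,q_i)\big).
\end{equation}
The last term is bounded by $C(b_i+d_i)$, and the other two are Lipschitz
functions of $(w_i,q_i)$. By uniform convexity,
\begin{equation}\label{qq}
|q_i-q_j|\le C|\HH_p(\xi,q_i)-\HH_p(\xi,q_j)|\le C(b_i+b_j).
\end{equation}
Therefore $|\dot q_i-\dot q_j|\le C(b_i+b_j+d_i+d_j)$. We integrate this
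inequality, using \eqref{db}, the Cauchy--Schwarz inequality and $\mu\le C$, to get
\begin{equation}\label{ai}
|a_i(s)-a_i(t)|\le Ch\sqrt\mu\qquad\forall s\in[t,t+h].
\end{equation}
By \eqref{J}, \eqref{qq} and \eqref{ai}, for a.e.\ $s$,
\[
e(t)=J(t)\le C\sum_i|a_i(t)|^2\le C\sum_ib_i(s)^2+Ch^2\mu.
\]
Averaging in $s$ and using \eqref{db}, we obtain \eqref{mean1}.

Now let $\gamma$ be strict. By \eqref{strict}, the last term in \eqref{di}
vanishes. Moreover,
\[
\sum_i\lambda_iB(\xi;q_i,p)=J+B(\xi;\bar q,p)\ge J.
\]
Thus $d=\sum_i\lambda_id_i$ satisfies $\dot d\le Cd+e-J$. Multiply by
$\exp(-C(s-t))$ and integrate. Since $d$, $e$ and $J$ are nonnegative and
$d(t)=0$, we get $\int_t^{t+h}J\,ds\le\exp(Ch)\,h\mu$. So there is
$s_*\in[t,t+h]$ with
\begin{equation}\label{star}
J(s_*)\le(1+Ch)\mu.
\end{equation}
By \eqref{qi}, $|\dot q_i|\le C$. Hence $|\dot J|\le C$, and \eqref{mean2} follows
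from \eqref{star}.

Finally, the arguments of $H_{pp}$ in \eqref{J} move by at most $Ch$ between $t$
and $s_*$. Let $\omega_0$ be a modulus of continuity of $H_{pp}$ on the compact set
in which they vary. Then $M_i(t)\le(1+C\omega_0(Ch))M_i(s_*)$. Apply the triangle
inequality for the seminorm $(\sum_i\lambda_iM_i(t)a_i\cdot a_i)^{1/2}$, together
with \eqref{ai}:
\[
\sqrt{e(t)}\le\sqrt{(1+C\omega_0(Ch))\,J(s_*)}+Ch\sqrt\mu.
\]
In view of \eqref{star}, this gives \eqref{mean3} with
$\omega(h)=C(h+\omega_0(Ch))$.
\end{proof}

\section{Propagation of singularities}

The existence of strict characteristics is known in settings close to ours
\cite{KS,CCHW}. We include a proof under our assumptions. It combines the
mollification used in \cite{Y,CY} with a passage to the limit in an energy
inequality, as in \cite{CCHW}.

\begin{proposition}\label{prop:exist}
For every $(t_0,x_0)\in Q$ there are $T\in(0,+\infty]$ and a strict characteristic
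$\gamma:[t_0,t_0+T)\to\Omega$ with $\gamma(t_0)=x_0$ such that, if $T<+\infty$,
then $\gamma(s)$ leaves every compact subset of $\Omega$ as $s\to t_0+T$.
\end{proposition}

\begin{proof}
Let $u_\varepsilon$ be a standard mollification of $u$ near $(t_0,x_0)$, and solve
\[
\dot\gamma_\varepsilon=\HH_p(\xi_\varepsilon,\nabla u_\varepsilon(\xi_\varepsilon)),
\qquad\gamma_\varepsilon(t_0)=x_0.
\]
These arcs are defined and equi-Lipschitz on a common interval. Along a
subsequence they converge uniformly to an arc $\gamma$. For every $q\in\R^n$,
convexity gives
\[
\frac d{ds}u_\varepsilon(\xi_\varepsilon)\ge
F(\xi_\varepsilon,Du_\varepsilon(\xi_\varepsilon))
+q\cdot\dot\gamma_\varepsilon-\HH(\xi_\varepsilon,q).
\]
Since $D^+u$ is upper semicontinuous and has convex values, all cluster points of
$Du_\varepsilon(\xi_\varepsilon(s))$ lie in $D^+u(\xi(s))$. Integrating over
arbitrary subintervals and using Fatou's lemma, we find
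\[
\frac d{ds}u(\xi)\ge-e+q\cdot\dot\gamma-\HH(\xi,q)\qquad\text{a.e.}
\]
Outside one null set this holds for all rational $q$, hence for all $q$. By
\eqref{chain2}, $p^\#(\xi)$ maximizes the right-hand side, and \eqref{strict}
follows.

Now extend $\gamma$ to a maximal strict characteristic. Its speed is bounded on
compact subsets of $Q$. So, if $T<+\infty$ and $\gamma$ had a cluster point in
$\Omega$ as $s\to t_0+T$, it would converge to this point and could be continued.
\end{proof}

The next theorem bounds the rate at which the energy can be dissipated. Its
constants depend only on the data listed at the beginning of Section~3.

\begin{theorem}\label{th:energy}
Let $\gamma:[t,s]\to\Omega$ be a strict characteristic with graph in a compact set
$K\subset Q$.
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that
$e(t)\le C_\alpha\,e(s)^\alpha$.
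\item[(b)] If $H_{pp}$ is locally Lipschitz, then $e(s)\ge\exp(-C(s-t))\,e(t)$.
\item[(c)] Suppose that $\Omega=\R^n$, that $H=H(p)$ satisfies
$D^2H(p)\le\kappa D^2H(q)$ for all $p,q$, and that
\[
u(t,x)=\min_{y\in\R^n}\Big[tL\Big(\frac{x-y}t\Big)+u_0(y)\Big],
\]
where $L$ is the Legendre transform of $H$ and $u_0$ is Lipschitz. Then
$e(s)\ge(t/s)^{2\kappa}e(t)$.
\end{enumerate}
\end{theorem}

For quadratic $H$ we have $\kappa=1$, and (c) gives the exponent $2$ which was
found, and shown to be sharp, in \cite{CMS}. Our main result is the following.

\begin{theorem}\label{th:persistence}
Let $u$ be a solution of \eqref{HJ}, let $(t_0,x_0)\in\Sigma(u)$, and let
$\gamma:[t_0,t_0+T)\to\Omega$ satisfy $\gamma(t_0)=x_0$, where $0<T\le+\infty$.
\begin{enumerate}
\item[(i)] If $\gamma$ is a strict characteristic, then
$(s,\gamma(s))\in\Sigma(u)$ for every $s\in[t_0,t_0+T)$.
\item[(ii)] If $\gamma$ is a generalized characteristic, then
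$(s,\gamma(s))\in\Sigma(u)$ for almost every $s\in[t_0,t_0+T)$.
\end{enumerate}
In particular, each singular point is the origin of a locally Lipschitz singular
arc which is defined for all later times or leaves every compact subset of
$\Omega$.
\end{theorem}

\begin{proof}
Assertion (i) follows from \eqref{sigma} and Theorem~\ref{th:energy}(a). The last
assertion then follows from Proposition~\ref{prop:exist}.

To prove (ii), fix $t_1\in(t_0,t_0+T)$. Take $\delta$ and $C$ from
Lemma~\ref{lm:mean} with $K=\xi([t_0,t_1])$. We claim that, if $t\in[t_0,t_1)$ and
$e(t)>0$, then $e>0$ a.e.\ in $(t,\min\{t+\delta,t_1\})$.

If not, this interval contains a density point $s$ of $\{e=0\}$. Put $h=s-t$ and
$G(r)=\int_{s-r}^se(\rho)\,d\rho$. Let $\chi$ be the indicator function of
$\{r:e(s-r)>0\}$. By \eqref{mean1},
\[
G(h)>0,\qquad G'(r)=e(s-r)\le C\,\frac{\chi(r)}r\,G(r)
\quad\text{for a.e. }r\in(0,h).
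\]
Since $\int_0^r\chi=o(r)$, an integration by parts gives
$\int_r^h\chi(\rho)\rho^{-1}d\rho=o(|\log r|)$ as $r\to0$. Gronwall's lemma then
yields $G(h)\le r^{-1/2}G(r)\le Cr^{1/2}$ for all small $r$. This contradicts
$G(h)>0$ and proves the claim.

If $t+\delta<t_1$, the claim can be applied again from a suitable time in
$(t+\delta/2,t+\delta)$. Starting from $t_0$, we reach $t_1$ in finitely many
steps.
\end{proof}

\begin{remark}
In the setting of \cite{CMS}, $u$ is Lipschitz and $H=H(p)$. The singular arc is
then Lipschitz and tends to a point of $\partial\Omega$ when $T<+\infty$, as in
that paper.

Theorem~\ref{th:persistence} also holds on smooth manifolds, because a compact arc
is covered by finitely many charts. It applies to stationary equations
$H(x,u,\nabla u)=0$, whose solutions are time independent solutions of
\eqref{HJ}. Thus the singular set of a weak KAM solution of any Tonelli
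Hamiltonian is forward invariant under every strict singular characteristic. This
is the property left open in \cite{CCHW}.
\end{remark}

We postpone the proof of Theorem~\ref{th:energy} for a moment, to explain the
additional assumption in (b).

\medskip\noindent
\textbf{Example.} Let $n=1$ and $H(x,p)=H_0(p)-x$, with $H_0\in C^2$ and
$H_0''>0$. For $0<\varepsilon<1$, the solutions
\[
u_\varepsilon(t,x)=\min_\pm\Big[(t\pm\varepsilon)x
-\int_0^tH_0(r\pm\varepsilon)\,dr\Big]
\]
are locally bounded, Lipschitz and semiconcave, uniformly in $\varepsilon$. The
curve on which the two branches agree is locally bounded uniformly in
$\varepsilon$, and it is a strict characteristic by the mean value theorem. Along
it, $e(t)$ is the largest gap between $H_0$ and its chord over
$[t-\varepsilon,t+\varepsilon]$, so $2e(t)/\varepsilon^2\to H_0''(t)$. Hence (b),
with $C$ independent of $\varepsilon$, would force
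$H_0''(s)\ge\exp(-C(s-t))H_0''(t)$. This fails for a general continuous $H_0''$.

\begin{proof}[Proof of Theorem~\ref{th:energy}]
Take $\delta$, $C$ and $\omega$ from Lemma~\ref{lm:mean}, and suppose first that
$0<h:=s-t\le\delta$. The function
\[
\mu(r)=\frac1r\int_{s-r}^se(\rho)\,d\rho,\qquad0<r\le h,
\]
is locally Lipschitz, and $\mu'(r)=(e(s-r)-\mu(r))/r$ a.e. By \eqref{mean2} and
\eqref{mean3},
\[
\mu'(r)\le C,\qquad\mu'(r)\le\frac{\omega(r)}r\,\mu(r)\qquad\text{a.e.}
\]
Since $e$ is upper semicontinuous, $\limsup_{r\to0}\mu(r)\le e(s)$. So the first
inequality gives $\mu(r)\le e(s)+Cr$. We integrate the second one from $r$ to $h$
and use \eqref{mean3} once more, to obtain
\begin{equation}\label{key}
e(t)\le(1+\omega(h))\,\big(e(s)+Cr\big)
\exp\Big(\int_r^h\frac{\omega(\rho)}\rho\,d\rho\Big)\qquad\forall r\in(0,h].
\end{equation}

(a) Let $\eta\in(0,1)$. Since $\omega(0^+)=0$, \eqref{key} implies
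\[
e(t)\le C_\eta\,r^{-\eta}\,(e(s)+r)
\]
for $0<r\le h$. The same bound holds for $h<r\le1$, by the case $r=h$ of
\eqref{key}. Take $r=\min\{1,e(s)\}$, or let $r\to0$ if $e(s)=0$. As $e$ is
bounded, we get $e(t)\le C_\eta e(s)^{1-\eta}$ with a new constant.

In general, $[t,s]$ splits into $N$ intervals of length at most $\delta$, where
$N$ depends only on $K$ and $\delta$. We iterate the last estimate, choosing
$\eta$ so that $(1-\eta)^N=\alpha$.

(b) Here $\omega(h)=Ch$. Letting $r\to0$ in \eqref{key} gives
$e(t)\le\exp(2Ch)\,e(s)$. Longer intervals are handled by subdivision.

(c) Suppose that $h\le\delta$ and $\kappa h<s$. Let $\lambda_i$ and $p_i$ be as in
the proof of Lemma~\ref{lm:mean}. Set $v_i=DH(p_i)$ and
$v=(\gamma(s)-\gamma(t))/h$. At a point of differentiability $(t,x)$, the minimum
defining $u$ is attained at $y=x-tDH(\nabla u(t,x))$. Passing to the limit, we see
that $\gamma(t)-tv_i$ is a minimizer at $\xi(t)$. Using it as a competitor at
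$\xi(s)$, we get
\[
u(\xi(s))-u(\xi(t))\le sL\big(v_i+\tfrac hs(v-v_i)\big)-tL(v_i).
\]
By \eqref{chain2} and \eqref{strict}, $e=L(\dot\gamma)-(u\circ\xi)'$ a.e.; thus
the integral of $e$ is the excess action of \cite{SA,KS}. Let
$L_i(y)=L(y)-p_i\cdot y+H(p_i)$, which vanishes together with its gradient at
$v_i$. Jensen's inequality gives
\[
h\mu(h)\ge hL_i(v)-sL_i\big(v_i+\tfrac hs(v-v_i)\big)
\ge h\Big(1-\frac{\kappa h}s\Big)L_i(v).
\]
In the last step we used Taylor's formula and the inequality
$D^2L(y)\le\kappa D^2L(y')$, valid for all $y,y'$. Moreover, with
$p^\#=p^\#(\xi(t))$,
\[
\sum_i\lambda_iL_i(v)=e(t)+L(v)-p^\#\cdot v+H(p^\#)\ge e(t).
\]
So \eqref{mean3} holds on the intervals $[s-r,s]$, $r\le h$, with
$\omega(r)=\kappa r/(s-\kappa r)$. With this $\omega$, letting $r\to0$ in
\eqref{key} gives $e(s)\ge(1-\kappa h/s)^2e(t)$. We apply this estimate on a
partition of an arbitrary interval $[t,s]$ and let the mesh tend to zero.
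\end{proof}

\section{Two counterexamples}

In this section $\Omega=\R^n$ and $H=H(p)$. For a compact set
$\mathcal A\subset\R^n\times\R$, the function
\begin{equation}\label{min}
u(t,x)=\min_{(p,c)\in\mathcal A}\,[\,p\cdot x-tH(p)+c\,]
\end{equation}
is concave and Lipschitz. Its superdifferential at a point is the convex hull of
the vectors $(-H(p),p)$ for which $(p,c)$ attains the minimum
\cite[Section 3.4]{CS}. In particular, $u$ is a solution of \eqref{HJ}.

If $n=1$ or $H$ is a polynomial of degree two, every generalized characteristic is
strict, so that Theorem~\ref{th:persistence}(i) applies to it. For smooth $H(p)$,
these are the only cases in which $\Sigma(u)$ is always invariant under
generalized characteristics.

\begin{theorem}\label{th:rigid}
Let $n\ge2$, and let $H\in C^4(\R^n)$, with $D^2H>0$, not be a polynomial of degree
two. Then there are a concave Lipschitz solution $u$ and a generalized
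characteristic $\gamma:[1,T]\to\R^n$, with $1<T<+\infty$, such that
$(s,\gamma(s))\in\Sigma(u)$ for $1\le s<T$, while $u$ is differentiable at
$(T,\gamma(T))$.
\end{theorem}

\begin{proof}
We shall move two momenta along a spiral of infinite length, and use the freedom
left by the convex hull to bring them together.

\emph{Step 1: the spiral.} After a translation in $p$ and a linear change of
variables, we may assume that $D^2H(0)=I$ and $\partial_{p_1}^3H(0)\ne0$. Put
\[
\nu(\sigma)=(\cos\sigma,\sin\sigma,0,\dots,0),\qquad
\psi=\tfrac16D^3H(0)[\nu,\nu,\nu'].
\]
The function $\psi$ is the derivative of $\frac1{18}D^3H(0)[\nu,\nu,\nu]$, which is
periodic and takes opposite nonzero values at $0$ and $\pi$. So $\psi$ is negative
somewhere. We can therefore fix a smooth $2\pi$-periodic function $g$ with
negative mean such that $g>\min\{\psi,0\}$. For large $\sigma$ define
\[
m(\sigma)=\sigma^{-1/2}\nu(\sigma),\qquad
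r(\sigma)=\exp\int_1^\sigma g(\rho)\rho^{-1/2}\,d\rho\le C\exp(-c\sqrt\sigma).
\]
Below, $o(\cdot)$ and $O(\cdot)$ refer to the limit $\sigma\to\infty$.

Orthonormalize $\nu$ against $\sigma^{1/2}m'=\nu'-\nu/(2\sigma)$ in the scalar
product $D^2H(m)$. This gives a $C^2$ vector function $\zeta=\nu+o(1)$ with
bounded first and second derivatives. Set $a=r\zeta$ and $p^\pm=m\pm a$. Then
\begin{equation}\label{a}
D^2H(m)[a,m']=0,\qquad D^2H(m)[a,a]=r^2,\qquad|a|+|a'|+|a''|\le Cr.
\end{equation}

We choose $v(\sigma)\in\co DH([p^-,p^+])$ with $2v\cdot a=H(p^+)-H(p^-)$, as
follows. If $\psi(\sigma)<0$, let
\[
v=\frac12\int_{-1}^1DH(m+\theta a)\,d\theta
=DH(m)+\tfrac16D^3H(m)[a,a,\cdot]+O(r^3).
\]
Otherwise, let $v=DH(m+\theta a)$, with $\theta\in(-1,1)$ given by the mean value
theorem. Since $H(p^+)-H(p^-)=2DH(m)\cdot a+O(r^3)$, in this case $\theta=O(r)$ and
$v=DH(m)+\theta D^2H(m)a+O(r^4)$. By \eqref{a}, in both cases
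\begin{equation}\label{v}
v-DH(m)=O(r^2),\qquad
(v-DH(m))\cdot m'=r^2\sigma^{-1/2}\big(\min\{\psi,0\}+o(1)\big).
\end{equation}

\emph{Step 2: sign conditions.} The convex function
\[
f_\sigma(p)=H(p)-H(p^+(\sigma))-v(\sigma)\cdot(p-p^+(\sigma))
\]
vanishes at both points $p^\pm(\sigma)$. Fix a large $\sigma$ and a sign, and let
$\phi(\rho)=f_\sigma(p^\pm(\rho))$. By Taylor's formula, \eqref{a} and \eqref{v},
\begin{align*}
\phi'(\sigma)&=(DH(p^\pm)-v)\cdot(m'\pm a')\\
&=D^2H(m)[a,a']+\tfrac12D^3H(m)[a,a,m']-(v-DH(m))\cdot m'+O(r^3).
\end{align*}
Differentiating the second identity in \eqref{a}, we see that the first two terms
add up to $rr'=r^2\sigma^{-1/2}g$. Hence
\begin{equation}\label{phi}
\phi'(\sigma)=r^2\sigma^{-1/2}\big(g-\min\{\psi,0\}+o(1)\big)
\ge c\,r^2\sigma^{-1/2}.
\end{equation}
Next,
\[
\phi''(\rho)=D^2H(p^\pm(\rho))\big[(p^\pm)'(\rho),(p^\pm)'(\rho)\big]
+\big(DH(p^\pm(\rho))-v(\sigma)\big)\cdot(p^\pm)''(\rho).
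\]
For $|\rho-\sigma|\le1$, the first term lies between $c/\sigma$ and $C/\sigma$. The
second has modulus at most $C(|\rho-\sigma|+o(1))/\sigma$. So there is $\eta>0$,
independent of $\sigma$, such that $0<\phi''\le C$ on $[\sigma-\eta,\sigma+\eta]$.
Together with \eqref{phi}, this gives
\[
\phi(\rho)>0\ \text{ if }0<\rho-\sigma\le\eta,\qquad
\phi(\rho)<0\ \text{ if }0<\sigma-\rho\le c\,r(\sigma)^2\sigma^{-1/2}.
\]
If $\rho\ge\sigma+\eta$, then
\[
R:=|p^\pm(\rho)-p^+(\sigma)|\ge\sigma^{-1/2}-(\sigma+\eta)^{-1/2}
-C\exp(-c\sqrt\sigma)\ge c\,\sigma^{-3/2}.
\]
Hence $\phi(\rho)\ge cR^2-Cr(\sigma)R>0$ in this case too.

Subdividing each unit interval finely enough, we obtain an increasing sequence
$\sigma_k\to\infty$, $k\ge1$, for which $f_k=f_{\sigma_k}$ and
$p_k^\pm=p^\pm(\sigma_k)$ satisfy
\begin{equation}\label{signs}
f_j(p_k^\pm)>0\ \text{ for }j<k,\qquad f_k(p_k^\pm)=0,\qquad
f_{k+1}(p_k^\pm)<0.
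\end{equation}

\emph{Step 3: the solution.} Let $M=\sup_{j,k,\pm}|f_j(p_k^\pm)|$, which is
finite. Choose $h_k>0$ recursively so that
\begin{equation}\label{steps}
h_{k+1}\le h_k/2,\qquad2Mh_{k+2}<h_{k+1}\min_\pm|f_{k+1}(p_k^\pm)|.
\end{equation}
Put $t_1=1$, $t_{k+1}=t_k+h_k$ and $T=\lim t_k$. Define Lipschitz functions
$\gamma$ and $U$ on $[1,T]$, vanishing at $1$, by
\[
\dot\gamma=v(\sigma_k),\qquad\dot U=p_k^+\cdot v(\sigma_k)-H(p_k^+)
\qquad\text{on }(t_k,t_{k+1}).
\]
Let $\ell_k^\pm(t,x)=p_k^\pm\cdot x-tH(p_k^\pm)+c_k^\pm$, where $c_k^\pm$ is fixed
by $\ell_k^\pm(\xi(t_k))=U(t_k)$. On $(t_j,t_{j+1})$, the derivative of
$\ell_k^\pm(\xi)-U$ is $-f_j(p_k^\pm)$. By \eqref{signs} and \eqref{steps}, the
function $\ell_k^\pm(\xi)-U$ vanishes on $[t_k,t_{k+1}]$ and is positive at all
other points of $[1,T]$, including $T$.

As $k\to\infty$, the functions $\ell_k^\pm$ converge to
$\ell_\infty(t,x)=U(T)-(t-T)H(0)$. Let $u$ be the minimum of $\ell_\infty$ and all
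the $\ell_k^\pm$. It is of the form \eqref{min}, and $u(\xi)=U$. For
$s\in[t_k,t_{k+1}]$, both $\ell_k^+$ and $\ell_k^-$ attain the minimum at
$\xi(s)$. Thus $\xi(s)\in\Sigma(u)$ and
$v(\sigma_k)\in\co DH(\nabla^+u(\xi(s)))$. At $\xi(T)$ only $\ell_\infty$ attains
the minimum, so $u$ is differentiable there.
\end{proof}

We finally show that Theorem~\ref{th:persistence}(i) may apply to more than one
arc.

\begin{theorem}\label{th:nonunique}
There are $H\in C^\infty(\R^4)$, with $\frac12I\le D^2H\le2I$, and a concave
Lipschitz solution $u$ which has two distinct strict characteristics on
$[1,+\infty)$ with the same initial point.
\end{theorem}

\begin{proof}
By a cutoff, we find $H_0\in C^\infty(\R^3)$ with $\frac12I\le D^2H_0\le2I$ and
$H_0(p)=\frac12|p|^2+\frac12p_3p_1^2$ near the origin. Let
$H(p,p_4)=H_0(p)+\frac12p_4^2$. Given $q_k\in\R^3$, indexed by the integers
$k\le0$, write $v_k=DH_0(q_k)$, $\Delta q_k=q_{k+1}-q_k$ and
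$\Delta v_k=v_{k+1}-v_k$.

\emph{Step 1: a sequence of momenta.} We construct a bounded sequence $(q_k)$,
with $\Delta q_k\ne0$, such that
\begin{equation}\label{P1}
\sum_k|\Delta q_k|^2<\infty,\qquad
|q_j-q_k|^2\le2\sum_{k\le i<j}|\Delta q_i|^2\quad\text{for }k<j,
\end{equation}
and such that the linear recursion in $\R^3$
\begin{equation}\label{rec}
d_{k+1}=d_k-\sigma_k\Delta v_k,\qquad
\sigma_k=\frac{\Delta q_k\cdot d_k}{6\,\Delta q_k\cdot\Delta v_k}
\end{equation}
has a solution with
\begin{equation}\label{P2}
d_0\ne0,\qquad\lim_{k\to-\infty}d_k=0,\qquad\sum_k|\sigma_k|<\infty.
\end{equation}

Split $\R^3=\R^2\times\R$ and write $d=(\bar d,\hat d)$. An \emph{excursion at
height $z$} is a pair of horizontal steps $(0,z)\to(y,z)\to(0,z)$ of the sequence
$(q_k)$. For these steps $\Delta v=\pm(A_zy,\frac12y_1^2)$, where
$A_z=\operatorname{diag}(1+z,1)$. Each of them therefore acts on $\bar d$ by
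\[
\bar d\mapsto\bar d-\frac{y\cdot\bar d}{6\,y\cdot A_zy}\,A_zy.
\]
Measure lengths and angles in the scalar product with matrix $A_z^{-1}$. Then an
excursion multiplies the component of $\bar d$ along $A_zy$ by $25/36$, and fixes
the orthogonal line. If $\bar d$ makes a small angle $\alpha$ with that line, it is
turned by $\frac{11}{36}\alpha+O(\alpha^3)$, and its length is multiplied by a
factor in $[\cos\alpha,1]$. The direction of $y$ is at our disposal, and $|y|$ has
no effect on $\bar d$. So, for large $N$, we can choose $N$ excursions which turn
a given $\bar d$ by exactly a right angle, in either sense, and multiply its length
by $1-O(1/N)$.

The \emph{block} of order $N$ starts and ends at $q=0$. With $z=N^{-2/3}$, and
with $|y|=N^{-2}$ in all excursions, it consists of:
\begin{itemize}
\item a vertical step from $0$ to $(0,z)$;
\item $N$ excursions at height $z$, turning the direction $(0,1)$ into $(1,0)$;
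\item a vertical step back to $0$;
\item $N$ excursions at height $0$, turning the direction $(1,0)$ into $(0,1)$.
\end{itemize}
For a vertical step $\Delta v=\Delta q$, so $\bar d$ is unchanged and $\hat d$ is
multiplied by $5/6$. Hence the block sends $\bar d=(0,1)$ to $(0,g_N)$, where
\[
g_N=\sqrt{1+N^{-2/3}}\,\big(1-O(1/N)\big)\ge1+\tfrac14N^{-2/3}
\qquad\text{for }N\ge N_0,
\]
with $N_0$ large. Let $(q_k)_{k\le0}$ run through the blocks of orders
$\dots,N_0+1,N_0$.

The block of order $N$ contributes $2N^{-4/3}+4N^{-3}$ to
$\sum|\Delta q_k|^2$, so this series converges. Let $k<j$. If $q_k$ is off the
vertical axis, step $k$ takes it back to the axis. If $q_j$ is off the axis, step
$j-1$ has just left the axis. If the heights of $q_k$ and $q_j$ differ, their
difference is at most the length of one vertical step between them. These three
observations prove \eqref{P1}.

Take the solution $\bar d_k$ which is a multiple of $(0,1)$ at the end of each
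block and satisfies $\bar d_0=(0,1)$. By the bound for $g_N$, we have
$|\bar d_k|\le C\exp(-cN^{1/3})$ throughout the block of order $N$. The last
component of \eqref{rec} reads $\hat d_{k+1}=\alpha_k\hat d_k+\beta_k$, where
$\alpha_k\in\{1,5/6\}$, and $\beta_k$ is determined by $\bar d_k$ and satisfies
$|\beta_k|\le|\bar d_k|$. It is solved by
\[
\hat d_k=\sum_{i<k}\beta_i\prod_{i<j<k}\alpha_j.
\]
Thus, on the block of order $N$, $|d_k|$ decays faster than any power of $N$. This
block has $4N+2$ steps, and $|\sigma_k|\le N^2|d_k|$ for each of them. This proves
\eqref{P2}.

\emph{Step 2: two arcs.} By \eqref{P2}, we can choose times $t_k$, $k\le-1$, with
$t_k\to1$ as $k\to-\infty$ and $t_k-t_{k-1}>|\sigma_k|+|\sigma_{k-1}|$. Put
$\tilde t_k=t_k+\sigma_k$ and $t_0=\tilde t_0=+\infty$. Let
$\gamma,\tilde\gamma:[1,+\infty)\to\R^3$ start at the origin and have velocity
$v_k$ on $(t_{k-1},t_k)$ and on $(\tilde t_{k-1},\tilde t_k)$, respectively. We
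call these intervals the $k$-th legs.

The two $k$-th legs overlap, and $\tilde\gamma-\gamma$ is constant on the overlap.
This constant changes by $-\sigma_k\Delta v_k$ from $k$ to $k+1$, and tends to $0$
as $k\to-\infty$. So it equals $d_k$. In particular $\gamma\ne\tilde\gamma$, and
\begin{equation}\label{corner}
(\tilde t_k,\tilde\gamma(\tilde t_k))=(t_k,\gamma(t_k))+\sigma_k(1,v_k)+(0,d_k).
\end{equation}

\emph{Step 3: the solution.} Let
$B_0(q,p)=H_0(q)-H_0(p)-DH_0(p)\cdot(q-p)$, so that $0\le B_0(q,p)\le|q-p|^2$. By
\eqref{P1}, there is a bounded sequence $(e_k)$, tending to $1$ as
$k\to-\infty$, with
\[
e_{k+1}-e_k=6\,\Delta q_k\cdot\Delta v_k-B_0(q_{k+1},q_k)\ge2|\Delta q_k|^2.
\]
Let $\ell_k(t,x)=q_k\cdot x-t(H_0(q_k)+e_k)+c_k$, where $c_0=0$ and the other
constants are fixed by requiring $\ell_k=\ell_{k+1}$ at $(t_k,\gamma(t_k))$. The
derivative of $\ell_k-\ell_j$ in the direction $(1,v_j)$ is
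\begin{equation}\label{der}
e_j-e_k-B_0(q_k,q_j).
\end{equation}
This is negative for $j<k$, and nonnegative for $j>k$ by \eqref{P1}. In
particular, the derivative of $\ell_{k+1}-\ell_k$ in the direction $(1,v_k)$ is
$-6\,\Delta q_k\cdot\Delta v_k$. So \eqref{rec} and \eqref{corner} show that
$\ell_k=\ell_{k+1}$ also at $(\tilde t_k,\tilde\gamma(\tilde t_k))$.

Along either arc, the function $U$ which equals $\ell_j$ on the $j$-th leg is
therefore Lipschitz. It follows that $(c_k)$ is bounded. By \eqref{der},
$\ell_k-U$ is nonincreasing before the $k$-th leg, zero on it, and nondecreasing
after it. Hence $\ell_k\ge U$ along the whole arc, for every $k$. Set
\[
u(t,x,x_4)=\inf_k\big[\ell_k(t,x)-\sqrt{2e_k}\,|x_4|\big].
\]
This function is of the form \eqref{min}, where $\mathcal A$ is the closure of the
set of pairs $((q_k,\pm\sqrt{2e_k}),c_k)$. On the $k$-th leg of $(\gamma,0)$ or of
$(\tilde\gamma,0)$, both pairs of index $k$ attain the minimum. So
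$(q_k,0)\in\nabla^+u$ there, while the velocity is $(v_k,0)=DH(q_k,0)$. Both arcs
are therefore strict characteristics.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A14} P. Albano, \emph{Propagation of singularities for solutions of
Hamilton--Jacobi equations}, J. Math. Anal. Appl. \textbf{411} (2014), 684--687.

\bibitem{A16} P. Albano, \emph{Global propagation of singularities for solutions
of Hamilton--Jacobi equations}, J. Math. Anal. Appl. \textbf{444} (2016),
1462--1478.

\bibitem{AC00} P. Albano and P. Cannarsa, \emph{Propagation of singularities for
concave solutions of Hamilton--Jacobi equations}, in International Conference on
Differential Equations (Berlin, 1999), World Scientific, 2000, 583--588.

\bibitem{AC02} P. Albano and P. Cannarsa, \emph{Propagation of singularities for
solutions of nonlinear first order partial differential equations}, Arch. Ration.
Mech. Anal. \textbf{162} (2002), 1--23.

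\bibitem{ACNS} P. Albano, P. Cannarsa, K. T. Nguyen and C. Sinestrari,
\emph{Singular gradient flow of the distance function and homotopy equivalence},
Math. Ann. \textbf{356} (2013), 23--43.

\bibitem{CCS} Q. Cai, W. Cheng and T. Shi, \emph{Generalized Hamiltonian gradient
flow of contact type II: singularities, cut locus, and controllability},
arXiv:2611.01911.

\bibitem{CC} P. Cannarsa and W. Cheng, \emph{Generalized characteristics and
Lax--Oleinik operators: global theory}, Calc. Var. Partial Differential Equations
\textbf{56} (2017), Paper No. 125.

\bibitem{CCF} P. Cannarsa, W. Cheng and A. Fathi, \emph{Singularities of solutions
of time dependent Hamilton--Jacobi equations. Applications to Riemannian
geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 327--366.

\bibitem{CCHW} P. Cannarsa, W. Cheng, J. Hong and K. Wang, \emph{Variational
construction of singular characteristics and propagation of singularities},
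arXiv:2409.00961.

\bibitem{mag} P. Cannarsa, W. Cheng, J. Hong and W. Wei, \emph{Global propagation
of singularities for magnetic mechanical systems}, arXiv:2509.13433.

\bibitem{cut} P. Cannarsa, W. Cheng, J. Hong and W. Wei, \emph{On the cut locus of
Hamilton--Jacobi equations I: structure and propagation via the touching
approach}, arXiv:2609.02879.

\bibitem{CMS} P. Cannarsa, M. Mazzola and C. Sinestrari, \emph{Global propagation
of singularities for time dependent Hamilton--Jacobi equations}, Discrete Contin.
Dyn. Syst. \textbf{35} (2015), 4225--4239.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions,
Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{CY} P. Cannarsa and Y. Yu, \emph{Singular dynamics for semiconcave
functions}, J. Eur. Math. Soc. \textbf{11} (2009), 999--1024.

\bibitem{CH} W. Cheng and J. Hong, \emph{Recent progress in generalized
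Hamiltonian gradient flow: Singularities}, arXiv:2605.04658.

\bibitem{D} C. M. Dafermos, \emph{Generalized characteristics and the structure of
solutions of hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{26}
(1977), 1097--1119.

\bibitem{KS} K. Khanin and A. Sobolevski, \emph{On dynamics of Lagrangian
trajectories for Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal.
\textbf{219} (2016), 861--885.

\bibitem{S} T. Str\"omberg, \emph{Propagation of singularities along broken
characteristics}, Nonlinear Anal. \textbf{85} (2013), 93--109.

\bibitem{SA} T. Str\"omberg and F. Ahmadzadeh, \emph{Excess action and broken
characteristics for Hamilton--Jacobi equations}, Nonlinear Anal. \textbf{110}
(2014), 113--129.

\bibitem{Y} Y. Yu, \emph{A simple proof of the propagation of singularities for
solutions of Hamilton--Jacobi equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
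\textbf{5} (2006), 439--444.

\end{thebibliography}

\end{document}
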